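\documentclass[draftcls,onecolumn,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\X{\mathbb{X}}
\def\D{\mathcal{D}}
\def\dd{\mathrm{d}}
\def\var{\operatorname{var}}

\begin{document}

\title{Entropy Monotonicity and the Exact Rate of Convergence\\
in the Palm--Khintchine Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The superposition of many independent sparse point processes is
approximately Poisson. We study this convergence in relative entropy,
for stationary processes on the whole of $\R^d$. We prove that each
additional summand brings the rescaled superposition closer to the
Poisson process, which answers the point process version of Shannon's
monotonicity problem. The relative entropy rate tends to zero if and
only if it is finite for some number of summands. Neither result needs a
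mixing or log-concavity assumption. We then determine the speed of
convergence. For a tail trivial process with integrable pair
correlations and finite Fisher information, $n$ times the relative
entropy rate of $n$ summands converges to
$\frac12(2\pi)^{-d}\int(S-1-\log S)$, where $S$ is the structure factor.
Integrable pair correlations alone make this constant a lower bound.
The analysis rests on a formula for the relative entropy in terms of
reduced Palm distributions, on the Hoeffding decomposition, and on a
characterization of additive functionals of a point process.
\end{abstract}

\section{Introduction}

The Palm--Khintchine theorem is the usual justification for Poisson
models of call arrivals, spike trains and node locations. Take $n$
independent copies of a stationary point process, superpose them, and
dilate space so that the intensity is unchanged. The result converges to
the Poisson process, which has the largest entropy rate among all
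processes of that intensity. The situation resembles the central limit
theorem, whose limit has the largest entropy for a given variance. Three
questions arise in both cases. Does the entropy increase at every step,
as Shannon's problem asks for sums of random variables? Does it reach
its maximum as soon as it is finite? How fast does it do so? The answers
are known for real random variables, and to a large extent for a single
count. To our knowledge they have not been established for point
processes. This paper answers the first two questions for all stationary
point processes of finite intensity, and the third under a finite Fisher
information condition and a decorrelation condition.

\subsection{Related Work}

The superposition theorem is due to Palm \cite{palm} and Khintchine
\cite{khintchine}, and its general form to Grigelionis
\cite{grigelionis}. Error bounds obtained by Stein's method can be found
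in \cite{schuhmacher,chenxia}, and bounds in terms of Papangelou
intensities in \cite{vasseur}. These bounds concern total variation or
Wasserstein distances in a bounded window. The entropy rate of a point
process was studied by McFadden \cite{mcfadden} and Papangelou
\cite{papangelou}.

For the central limit theorem, Barron \cite{barron} proved that the
relative entropy tends to zero if it is ever finite. Artstein, Ball,
Barthe and Naor \cite{abbn} solved Shannon's monotonicity problem, and
Madiman and Barron \cite{madiman} extended their inequality to arbitrary
collections of subset sums. Rates were obtained in \cite{johnsonbarron},
and asymptotic expansions in \cite{bcg}.

The closest earlier work deals with one integer-valued random variable.
Harremo\"es, Johnson and Kontoyiannis \cite{hjk} proved convergence in
relative entropy, with rates, in the law of thin numbers. Yu \cite{yu}
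proved that this convergence is monotone. He expressed the derivative of
the relative entropy along thinning through the size-biased law, and
used the behavior of size biasing under convolution. Kavvadias
\cite{kavvadias} recently treated the one-variable theory with the
Poisson--F\"ollmer process. These results apply to the number of points
in a fixed set. They do not control the joint law of the counts in
different sets, which is what the entropy rate measures.

Variational formulas for Poisson functionals appear in
\cite{bdm,klartaglehec}. The dissipation of entropy along the
Ornstein--Uhlenbeck semigroup of a Poisson process is studied in
\cite{dhs} and, for stationary processes, in \cite{huesmann}.

\subsection{Main contributions and organization of the paper}

We show that the relative entropy of any point process with respect to
the Poisson process is an integral, over thinnings, of the divergence
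between its reduced Palm distribution and its distribution. The identity
holds in infinite volume and without any regularity assumption. For one
count it is the integrated form of Yu's identity. With it, Yu's
convolution argument carries over, and we obtain an inequality of
Madiman--Barron type and the monotonicity of the entropy rate. We also
prove the analogue of Barron's theorem. Finally, we show that the
relative entropy rate is asymptotic to a constant times $1/n$, and we
identify the constant as the relative entropy rate of a Gaussian field
with respect to white noise. The main step there is to prove that
nonlinear statistics of the superposition make no contribution to the
limit.

Section \ref{sec:model} sets up the notation and derives the Palm
formula. Section \ref{sec:mono} treats monotonicity and convergence.
Section \ref{sec:rate} treats the rate and evaluates it for cluster
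processes. Three proofs are deferred to the appendices.

\section{Model and Assumptions}\label{sec:model}

\subsection{Model and notation}

A point process $\xi$ is a random counting measure. Its restriction to a
set $W$ is $\xi|_W$. The thinning $T_p\xi$ keeps each point
independently with probability $p$. The superposition of $n$ independent
copies of $\xi$ is $\xi^{*n}$, and $*$ also denotes the corresponding
convolution of laws. The Poisson process with intensity measure
$\Lambda$ is $\pi_\Lambda$. We work in two settings.
\begin{enumerate}
\item In the \emph{finite setting}, $\xi$ lives on a Borel space $\X$
and has a finite intensity measure $\Lambda$. Atoms are allowed, so
random vectors of counts are included. We put
\[
\D(\xi)=D(\xi\,\|\,\pi_\Lambda).
\]
\item In the \emph{stationary setting}, $\xi$ is stationary on $\R^d$
with intensity $\lambda\in(0,\infty)$. With $W_L=[-L,L)^d$, its relative
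entropy rate is
\[
h(\xi)=\lim_{L\to\infty}\frac{\D(\xi|_{W_L})}{|W_L|}\in[0,\infty].
\]
The limit exists by Lemma \ref{lem:stat} below. The entropy rate of
$\xi$ is $\lambda(1-\log\lambda)-h(\xi)$.
\end{enumerate}
In the stationary setting, $\zeta_n$ denotes the image of $\xi^{*n}$
under $x\mapsto n^{1/d}x$. This is the process in the Palm--Khintchine
theorem. It has intensity $\lambda$, and $h(\zeta_n)=h(\xi^{*n})/n$.

Here $D(\cdot\|\cdot)$ is relative entropy, and $\chi^2(\cdot\|\cdot)$
is the chi-square divergence. Random elements stand for their laws. If
$Q$ has density $r$ with respect to $P$, then
$D(Q\|P)=\E_P\,\varphi(r)$, where
\[
\varphi(t)=t\log t-t+1,\qquad 0\le\varphi(t)\le(t-1)^2 .
\]
We use the joint convexity of $D$, the data processing inequality, and
the continuity of $D$ along increasing $\sigma$-fields. We also use two
standard variational formulas, in which the suprema run over bounded
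measurable functions:
\begin{align}
D(Q\|P)&=\sup_G\big\{\E_QG-\log\E_Pe^{G}\big\},\label{eq:dv}\\
D(Q\|P)&=\sup_u\Big\{\int u\,\dd Q-\int(e^u-1)\,\dd P\Big\}.\label{eq:var}
\end{align}
The bracket in \eqref{eq:dv} is at most $D(Q\|P)$ for every
$Q$-integrable $G$. Formula \eqref{eq:var} holds for any two finite
measures of equal mass.

\subsection{Palm distributions and relative entropy}

The reduced Palm versions $\xi^{!x}$ are defined by the Campbell formula
\cite{lastpenrose}
\begin{equation}\label{eq:campbell}
\E\int G(x,\xi-\delta_x)\,\xi(\dd x)=\int\E\,G(x,\xi^{!x})\,\Lambda(\dd x),
\qquad G\ge0 .
\end{equation}
In the stationary setting $\xi^{!x}$ is the translate by $x$ of the
version $\xi^{!o}$ at the origin. Two facts follow directly from
\eqref{eq:campbell}. First, $(T_p\xi)^{!x}$ has the law of
$T_p\xi^{!x}$. Second, if $\xi_1,\dots,\xi_n$ are independent with
intensity measures $\Lambda_i$, then $(\xi_1+\dots+\xi_n)^{!x}$ has the
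law of
\begin{equation}\label{eq:palmsum}
\xi_i^{!x}+\sum_{j\ne i}\xi_j,\quad\text{with $i$ chosen with probability }
\frac{\dd\Lambda_i}{\dd(\Lambda_1+\dots+\Lambda_n)}(x).
\end{equation}
The Poisson process is characterized by the equality in law of
$\xi^{!x}$ and $\xi$. The next lemma is a quantitative form of this
fact.

\begin{lemma}\label{lem:palm}
In the finite setting,
\begin{equation}\label{eq:palmfinite}
\D(\xi)=\int_0^1\!\int_\X D\big(T_p\xi^{!x}\,\|\,T_p\xi\big)\,
\Lambda(\dd x)\,\dd p ,
\end{equation}
whether or not the two sides are finite.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:palm}.
\end{IEEEproof}

\begin{lemma}\label{lem:stat}
In the stationary setting, the limit defining $h(\xi)$ exists, and
\begin{equation}\label{eq:palmstat}
h(\xi)=\lambda\int_0^1D\big(T_p\xi^{!o}\,\|\,T_p\xi\big)\,\dd p .
\end{equation}
Moreover, $\D(\xi|_W)\le|W|\,h(\xi)$ for every bounded Borel set $W$.
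\end{lemma}
\begin{IEEEproof}
Let $e(p,B)$ be the relative entropy between the restrictions of
$T_p\xi^{!o}$ and $T_p\xi$ to $B$. It increases with $B$, and
$e(p,W_M)\uparrow e(p,\R^d)$ as $M\to\infty$. Lemma \ref{lem:palm} and
stationarity give
\[
\D(\xi|_W)=\lambda\int_0^1\!\int_We(p,W-x)\,\dd x\,\dd p .
\]
This is at most $|W|$ times the right side of \eqref{eq:palmstat}. If
$x\in W_{L-M}$, then $W_L-x\supset W_M$. Hence
\[
\liminf_{L\to\infty}\frac{\D(\xi|_{W_L})}{|W_L|}
\ge\lambda\int_0^1e(p,W_M)\,\dd p .
\]
Let $M\to\infty$ and use monotone convergence.
\end{IEEEproof}

\section{Monotonicity and Convergence of the Entropy}\label{sec:mono}

We first compare a superposition with its partial superpositions, and
then specialize to identically distributed summands.

\subsection{An inequality for partial superpositions}

Let $[n]=\{1,\dots,n\}$ and $\xi_A=\sum_{i\in A}\xi_i$. A
\emph{fractional partition} is a family of weights $\beta_A\ge0$,
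indexed by the nonempty sets $A\subset[n]$, such that
$\sum_{A\ni i}\beta_A=1$ for every $i$.

\begin{thm}\label{thm:frac}
For independent point processes $\xi_1,\dots,\xi_n$ in the finite
setting and every fractional partition,
\[
\D(\xi_{[n]})\le\sum_A\beta_A\,\D(\xi_A).
\]
In the stationary setting the same inequality holds with $h$ in place of
$\D$.
\end{thm}
\begin{IEEEproof}
Let $\Lambda_A$ be the intensity measure of $\xi_A$, and let
$w_A=\dd\Lambda_A/\dd\Lambda_{[n]}$. Fix $p$, and let $P_A$ and $Q_A^x$
be the laws of $T_p\xi_A$ and $T_p\xi_A^{!x}$. By \eqref{eq:palmsum},
for $\Lambda_{[n]}$-almost every $x$,
\[
w_A(x)\,Q_A^x=\sum_{i\in A}w_{\{i\}}(x)\,Q_{\{i\}}^x*P_{A\setminus\{i\}} .
\]
Convolve with $P_{[n]\setminus A}$, multiply by $\beta_A$ and sum over
$A$. This gives
\[
Q^x_{[n]}=\sum_A\beta_Aw_A(x)\,Q^x_A*P_{[n]\setminus A},
\qquad\sum_A\beta_Aw_A(x)=1 .
\]
Therefore
\begin{align*}
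D(Q^x_{[n]}\|P_{[n]})
&\stackrel{(a)}{\le}\sum_A\beta_Aw_A(x)\,
D\big(Q^x_A*P_{[n]\setminus A}\,\|\,P_A*P_{[n]\setminus A}\big)\\
&\stackrel{(b)}{\le}\sum_A\beta_Aw_A(x)\,D(Q^x_A\|P_A),
\end{align*}
where $(a)$ is convexity and $(b)$ is data processing. Integrate against
$\Lambda_{[n]}(\dd x)\,\dd p$ and apply Lemma \ref{lem:palm}. For the
stationary case, restrict to $W_L$, divide by $|W_L|$ and let
$L\to\infty$.
\end{IEEEproof}

\subsection{Identically distributed summands}

When the summands have the same law, \eqref{eq:palmsum} replaces one of
them by its Palm version and leaves the others unchanged. We therefore
need the following lemma.

\begin{lemma}\label{lem:one}
Let $P$ and $Q$ be laws of point processes, and let
$\kappa_n=D(Q*P^{*(n-1)}\|P^{*n})$.
\begin{enumerate}
\item $\kappa_{n+1}\le\kappa_n$, with strict inequality if
$0<\kappa_n<\infty$.
\item If $\kappa_m<\infty$ for some $m$, then $\kappa_n\to0$.
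\item $n\kappa_n\le\chi^2(Q\|P)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $X_1,X_2,\dots$ be independent with law $P$, and let
$\Sigma_n=X_1+\dots+X_n$. When it exists, let $r_n$ be the density of
$Q*P^{*(n-1)}$ with respect to $P^{*n}$.

1) The inequality is data processing. Suppose that
$\kappa_{n+1}=\kappa_n<\infty$, and put $R_j=r_n(\Sigma_{n+1}-X_j)$ for
$j\le n+1$. Then $\E[R_j\mid\Sigma_{n+1}]=r_{n+1}(\Sigma_{n+1})$. Since
$\varphi$ is strictly convex, equality in Jensen's inequality forces
$R_j=r_{n+1}(\Sigma_{n+1})$ almost surely, for every $j$. As $R_j$ does
not depend on $X_j$, integrating out $X_1,\dots,X_{n+1}$ one at a time
leaves this common value unchanged. It is thus the constant $1$, and
$\kappa_n=0$.

2) Let $R'_1,R'_2,\dots$ be the values of $r_m$ at the sums of
consecutive blocks of $m$ of the $X_i$. They are independent and
identically distributed, with $\E R'_1=1$ and $\E\varphi(R'_1)=\kappa_m$.
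Let $\bar R_k$ be the average of the first $k$ of them. By symmetry,
\begin{equation}\label{eq:avg}
r_{km}(\Sigma_{km})=\E[\bar R_k\mid\Sigma_{km}],
\qquad\text{so}\qquad\kappa_{km}\le\E\varphi(\bar R_k).
\end{equation}
Now $\varphi(\bar R_k)\to0$ almost surely, and
$0\le\varphi(\bar R_k)\le k^{-1}\sum_{i\le k}\varphi(R'_i)$. The last
sequence converges in $L^1$, so $\varphi(\bar R_k)$ is uniformly
integrable. Hence $\kappa_{km}\to0$, and part 1 completes the proof.

3) If $\chi^2(Q\|P)<\infty$, then \eqref{eq:avg} with $m=1$ gives
$\kappa_n\le\var\bar R_n=\chi^2(Q\|P)/n$.
\end{IEEEproof}

In the stationary setting, let $P_p$ and $Q_p$ be the laws of $T_p\xi$
and $T_p\xi^{!o}$. By \eqref{eq:palmsum} and Lemma \ref{lem:stat},
\begin{equation}\label{eq:hn}
h(\zeta_n)=\lambda\int_0^1\kappa_n(p)\,\dd p,\qquad
\kappa_n(p)=D\big(Q_p*P_p^{*(n-1)}\,\|\,P_p^{*n}\big).
\end{equation}
We define the (integrated) \emph{Fisher information} of $\xi$ by
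\[
J(\xi)=\int_0^1\chi^2(Q_p\|P_p)\,\dd p .
\]
Data processing gives $J(\xi)\le\chi^2(\xi^{!o}\|\xi)$.

\begin{thm}\label{thm:mono}
Let $\xi$ be any stationary point process on $\R^d$ with intensity
$\lambda\in(0,\infty)$.
\begin{enumerate}
\item $h(\zeta_{n+1})\le h(\zeta_n)$ for all $n\ge1$, with strict
inequality whenever $0<h(\zeta_n)<\infty$.
\item $h(\zeta_n)\to0$ if and only if $h(\zeta_m)<\infty$ for some $m$.
\item $h(\zeta_n)\le\lambda J(\xi)/n$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
Apply Lemma \ref{lem:one} to the integrand of \eqref{eq:hn}. For the
strict inequality, note that $0<h(\zeta_n)<\infty$ implies
$0<\kappa_n(p)<\infty$ on a set of positive measure. For part 2, use
dominated convergence with the majorant $\kappa_m$.
\end{IEEEproof}

Without stationarity, the intensity is kept fixed by thinning instead of
dilation. The result is the following law of thin numbers for point
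processes.

\begin{thm}\label{thm:thin}
In the finite setting, $\D(T_{1/n}\xi^{*n})$ is nonincreasing in $n$. It
tends to zero if and only if it is finite for some $n$.
\end{thm}
\begin{IEEEproof}
Define $\kappa_n(p,x)$ as in \eqref{eq:hn}, with $\xi^{!x}$ in place of
$\xi^{!o}$. It is nonincreasing in $n$ by Lemma \ref{lem:one}. It is
nondecreasing in $p$ by data processing, because thinning commutes with
superposition. Lemma \ref{lem:palm} gives
\[
\D(T_{1/n}\xi^{*n})=\int_0^1\!\int_\X\kappa_n(p/n,x)\,\Lambda(\dd x)\,\dd p ,
\]
which proves monotonicity. Suppose the integral is finite for $n=m$. For
$n\ge m$ we have
$\kappa_n(p/n,x)\le\kappa_n(p/m,x)\le\kappa_m(p/m,x)$, and the middle
term tends to zero almost everywhere by Lemma \ref{lem:one}. Dominated
convergence applies.
\end{IEEEproof}

\emph{Remarks:}
\begin{enumerate}
\item Theorem \ref{thm:mono} says that the entropy rate of $\zeta_n$
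increases to that of the Poisson process. When $\X$ is a single point,
Theorem \ref{thm:thin} reduces to the results of \cite{yu} and
\cite{hjk}.
\item The entropy rate of a stationary renewal process is $\lambda$
times the differential entropy of its interarrival time
\cite{mcfadden,papangelou}. Thus $h(\zeta_n)\downarrow0$ for every
renewal process for which that entropy is finite.
\item By Pinsker's inequality and Lemma \ref{lem:stat}, the total
variation distance between $\zeta_n$ and the Poisson process on a
bounded set $W$ is at most $\sqrt{\lambda|W|J(\xi)/(2n)}$. If
$J(\xi)<\infty$, the approximation therefore holds on windows of any
shape that contain $o(n)$ points on average.
\item For a Gibbs process whose Papangelou intensity is bounded by $z$,
the density of $\xi^{!o}$ with respect to $\xi$ is at most $z/\lambda$.
Hence $J(\xi)\le z/\lambda-1$, whether or not the Gibbs measure is
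unique.
\end{enumerate}

\section{Exact Rate of Convergence}\label{sec:rate}

Throughout this section $\xi$ is stationary and has a pair correlation
function $g$ such that $c=g-1$ is integrable. Its structure factor
\[
S(k)=1+\lambda\hat c(k),\qquad\hat c(k)=\int_{\R^d}e^{-ik\cdot x}c(x)\,\dd x ,
\]
is bounded, continuous and nonnegative. Define
\[
\Gamma(S)=\frac1{2(2\pi)^d}\int_{\R^d}\big(S(k)-1-\log S(k)\big)\,\dd k
\in[0,\infty].
\]
This is the familiar spectral expression for the relative entropy rate
of a stationary Gaussian field with respect to white noise. We say that
$\xi$ is \emph{tail trivial} if every event in
$\bigcap_M\sigma(\xi|_{\R^d\setminus W_M})$ has probability $0$ or $1$.
Thinning and independent superposition preserve this property (Appendix
\ref{app:tail}).

We bound $n\kappa_n(p)$ from below and from above for a fixed
$p\in(0,1)$. Let $X,X_1,X_2,\dots$ be independent with law $P_p$, and
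let $X^!$ be independent of them with law $Q_p$. The process $X$ has
intensity $\rho=p\lambda$ and structure factor
$S_p=1+p(S-1)\ge1-p$. For a real $b\in L^2(\R^d)$ with bounded support,
put
\[
\ell_b(X)=\int b\,\dd X-\rho\int b(x)\,\dd x .
\]
Then $\E\ell_b(X)=0$ and
\begin{equation}\label{eq:sigma}
\sigma^2(b):=\E\ell_b(X)^2=\frac\rho{(2\pi)^d}\int|\hat b|^2S_p\,\dd k
\le\rho\,\|S_p\|_\infty\|b\|_2^2 .
\end{equation}
For bounded $b$ we also have $\Delta(b):=\E\ell_b(X^!)=\rho\int bc$. Let
$\mathcal B$ be the set of bounded real functions with bounded support,
and let $\mathcal L$ be the closure of $\{\ell_b:b\in\mathcal B\}$ in
$L^2(P_p)$. By Plancherel's theorem,
\begin{equation}\label{eq:M}
M(p):=\sup_{b\in\mathcal B}\Big\{\Delta(b)-\tfrac12\sigma^2(b)\Big\}
=\frac p{2\lambda(2\pi)^d}\int\frac{(S-1)^2}{1+p(S-1)}\,\dd k .
\end{equation}
Indeed, if $c\in L^2$ the supremum is approached as
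$\hat b\to\hat c/S_p$ in $L^2$, and otherwise both sides are infinite.
Since $\int_0^1ps^2(1+ps)^{-1}\dd p=s-\log(1+s)$ for $s\ge-1$,
\begin{equation}\label{eq:intM}
\lambda\int_0^1M(p)\,\dd p=\Gamma(S).
\end{equation}

\begin{lemma}[Lower bound]\label{lem:lower}
$\liminf_{n\to\infty}n\kappa_n(p)\ge M(p)$.
\end{lemma}
\begin{IEEEproof}
Fix $b\in\mathcal B$ and a bounded function $\psi$ with two bounded
continuous derivatives. Let $Z$ be a centered normal variable with
variance $\sigma^2(b)$. Then $L_n=n^{-1/2}\sum_{i=2}^n\ell_b(X_i)$
converges in law to $Z$. If $A$ is integrable and independent of $L_n$,
then
\[
\Big|\sqrt n\big[\psi(L_n+A/\sqrt n)-\psi(L_n)\big]-A\psi'(L_n)\Big|
\le\min\Big\{2\|\psi'\|_\infty|A|,\ \frac{\|\psi''\|_\infty A^2}{2\sqrt n}\Big\},
\]
and the right side tends to zero in $L^1$. In \eqref{eq:var} take the
test function
\[
u(\omega)=n^{-1/2}\,\psi\Big(n^{-1/2}\Big[\int b\,\dd\omega-n\rho\int b\Big]\Big).
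\]
The preceding estimate, with $A=\ell_b(X^!)$ and with $A=\ell_b(X_1)$,
gives
\[
n\Big(\int u\,\dd(Q_p*P_p^{*(n-1)})-\int u\,\dd P_p^{*n}\Big)
\to\Delta(b)\,\E\psi'(Z).
\]
Also $n\int(e^u-1-u)\,\dd P_p^{*n}\to\frac12\E\psi(Z)^2$. Hence
\[
\liminf_{n\to\infty}n\kappa_n(p)\ge\Delta(b)\,\E\psi'(Z)-\tfrac12\E\psi(Z)^2 .
\]
Take $\psi(t)=K\tanh(t/K)$, let $K\to\infty$, and optimize over $b$.
\end{IEEEproof}

The lower bound used only linear statistics. To show that nothing else
contributes, we need to know which sums of functionals of the summands
can be read off from the superposition.

\begin{lemma}[Additive functionals]\label{lem:additive}
Assume that $\xi$ is tail trivial and that $Q_p\ll P_p$. Let
$F\in L^2(P_p)$ have mean zero. If $F(X_1)+F(X_2)$ is almost surely equal
to a measurable function of $X_1+X_2$, then $F\in\mathcal L$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:additive}.
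\end{IEEEproof}

\begin{lemma}[Upper bound]\label{lem:upper}
If $\xi$ is tail trivial and $\chi^2(Q_p\|P_p)<\infty$, then
$\limsup_{n\to\infty}n\kappa_n(p)\le M(p)$.
\end{lemma}
\begin{IEEEproof}
Let $y=\dd Q_p/\dd P_p-1$, a centered element of $L^2(P_p)$, and put
\[
Y_n=n^{-1/2}\sum_{i=1}^ny(X_i),\qquad V_n=\E[Y_n\mid X_1+\dots+X_n].
\]
By \eqref{eq:avg}, $\kappa_n(p)=\E\varphi(1+V_n/\sqrt n)$. The variables
$Y_n$ converge in law to a normal variable and have the same second
moment as their limit. Hence $\{Y_n^2\}$ is uniformly integrable, and by
Jensen's inequality so is $\{V_n^2\}$. The function
$t\mapsto n\varphi(1+t/\sqrt n)$ is at most $t^2$ and converges to
$t^2/2$ uniformly on compact sets. It follows that
\begin{equation}\label{eq:half}
n\kappa_n(p)-\tfrac12\E V_n^2\to0 .
\end{equation}

The variable $V_n$ is centered and symmetric in $X_1,\dots,X_n$. Write
\begin{align*}
F_n(X_1)&=\sqrt n\,\E[V_n\mid X_1],\\
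H_n(X_1,X_2)&=\sqrt n\,\E[V_n\mid X_1,X_2]-F_n(X_1)-F_n(X_2).
\end{align*}
The $n$ variables $F_n(X_i)$ and the $\binom n2$ variables $H_n(X_i,X_j)$
are pairwise orthogonal. Divided by $\sqrt n$, they are the first and
second order terms in the Hoeffding decomposition of $V_n$
\cite{hoeffding}. Thus
\begin{equation}\label{eq:hoeffding}
\E F_n^2+\frac{n-1}2\,\E H_n^2\le\E V_n^2\le\E y^2 .
\end{equation}
By symmetry we also have
\begin{equation}\label{eq:pair}
\E V_n^2=\E[V_nY_n]=\E[F_n(X)y(X)].
\end{equation}
Let $v=\limsup\E V_n^2$. Pass to a subsequence along which
$\E V_n^2\to v$ and $F_n\to F$ weakly in $L^2(P_p)$. Then $\E F=0$, and
\eqref{eq:hoeffding} and \eqref{eq:pair} give
\[
\E F^2\le v=\E[Fy].
\]

Since $V_n$ is a function of $X_1+\dots+X_n$ and the $X_i$ are
independent, $\E[V_n\mid X_1,X_2]$ is a function of $X_1+X_2$. By
\eqref{eq:hoeffding}, $H_n\to0$ in $L^2$. So $F(X_1)+F(X_2)$ is a weak
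limit of square integrable functions of $X_1+X_2$. These form a closed,
hence weakly closed, subspace. Lemma \ref{lem:additive} now shows that
$F\in\mathcal L$. For $b\in\mathcal B$ we have
$\E[\ell_by]=\Delta(b)$. Therefore
\[
\frac v2\le\E[Fy]-\tfrac12\E F^2
\stackrel{(a)}{\le}\sup_{b\in\mathcal B}\Big\{\Delta(b)-\tfrac12\sigma^2(b)\Big\}=M(p),
\]
where $(a)$ holds because $F$ is an $L^2$ limit of statistics $\ell_b$.
Together with \eqref{eq:half}, this proves the lemma.
\end{IEEEproof}

\begin{thm}\label{thm:rate}
Let $\xi$ be a stationary point process on $\R^d$ with $g-1$ integrable.
Then
\[
\liminf_{n\to\infty}\,n\,h(\zeta_n)\ge\Gamma(S).
\]
If in addition $\xi$ is tail trivial and $J(\xi^{*m})<\infty$ for some
$m$, then $\Gamma(S)<\infty$ and
\begin{equation}\label{eq:rate}
h(\zeta_n)=\frac{\Gamma(S)}n+o\Big(\frac1n\Big).
\end{equation}
\end{thm}
\begin{IEEEproof}
The first claim follows from \eqref{eq:hn}, Lemma \ref{lem:lower},
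Fatou's lemma and \eqref{eq:intM}. Suppose next that the additional
assumptions hold with $m=1$. By Lemmas \ref{lem:lower} and
\ref{lem:upper}, $n\kappa_n(p)\to M(p)$ for almost every $p$. By Lemma
\ref{lem:one}, $n\kappa_n(p)\le\chi^2(Q_p\|P_p)$, which is integrable in
$p$. Dominated convergence gives \eqref{eq:rate}.

For general $m$, the process $\xi^{*m}$ is tail trivial and has intensity
$m\lambda$ and pair correlation $1+c/m$. Its structure factor is again
$S$. The case already proved gives
$km\,h(\zeta_{km})=h(\xi^{*km})\to\Gamma(S)$. For $km\le n<(k+1)m$,
Theorem \ref{thm:mono} places $h(\zeta_n)$ between $h(\zeta_{(k+1)m})$
and $h(\zeta_{km})$, so \eqref{eq:rate} holds along all integers.
\end{IEEEproof}

\emph{Example: Neyman--Scott processes.} Let the parents form a Poisson
process $\Phi$ of intensity $\lambda_p$. Give each parent a Poisson
number of offspring with mean $\bar c$, displaced independently with a
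density $f\in L^2(\R^d)$. The offspring form a Cox process $\xi$ with
random intensity $I(x)=\bar c\sum_{z\in\Phi}f(x-z)$ and mean intensity
$\lambda=\lambda_p\bar c$. Its reduced Palm version is obtained by
biasing with $I(o)$ \cite{moller}, so the density of $\xi^{!o}$ with
respect to $\xi$ is $\E[I(o)\mid\xi]/\lambda$. Hence
\[
J(\xi)\le\frac{\var I(o)}{\lambda^2}=\frac{\|f\|_2^2}{\lambda_p}.
\]
The function $c(x)=\lambda_p^{-1}\int f(x+z)f(z)\,\dd z$ is integrable,
$S=1+\bar c\,|\hat f|^2$, and $\xi$ is tail trivial (Appendix
\ref{app:tail}). So Theorem \ref{thm:rate} applies. Here $\xi^{*n}$ is
the same model with parent intensity $n\lambda_p$. For the planar Thomas
process, in which $f$ is Gaussian with variance $s^2$ per coordinate, we
get
\[
\lim_{n\to\infty}h(\xi^{*n})
=\frac1{8\pi s^2}\int_0^\infty\big(\bar ce^{-t}-\log(1+\bar ce^{-t})\big)\,\dd t
=\frac{\bar c+\operatorname{Li}_2(-\bar c)}{8\pi s^2},
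\]
where $\operatorname{Li}_2$ is the dilogarithm.

\emph{Remarks:}
\begin{enumerate}
\item $\Gamma(S)=0$ only if $g=1$ almost everywhere. For every other
process with integrable pair correlations, the order $1/n$ in Theorem
\ref{thm:mono} cannot be improved.
\item The limit in Theorem \ref{thm:rate} depends only on the structure
factor, although $h(\zeta_n)$ is a functional of the whole law.
\item Before the dilation, \eqref{eq:rate} reads
$h(\xi^{*n})\to\Gamma(S)$. The relative entropy per point vanishes, while
the relative entropy per unit volume has a positive limit unless $g=1$.
\end{enumerate}

\section{Conclusions}

The relative entropy of a point process with respect to the Poisson
process equals an integrated divergence between its reduced Palm
distribution and its distribution. From this identity we deduced that
the entropy rate increases at every step of the Palm--Khintchine theorem
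and reaches its maximum whenever it is finite at some step. For tail
trivial processes with integrable pair correlations and finite Fisher
information, the remaining gap is asymptotic to $\Gamma(S)/n$. We have
not determined the weakest condition under which this last statement
holds. For example, for the sine process of unit intensity Theorem
\ref{thm:rate} gives $\liminf n\,h(\zeta_n)\ge1/2$, and we do not know
whether equality holds.

\appendices

\section{Proof of Lemma \ref{lem:palm}}\label{app:palm}

The argument is a variational one in the manner of
\cite{bdm,klartaglehec}. Attach independent uniform marks in $[0,1]$ to
the points of $\xi$ and of $\pi_\Lambda$, and call the results
$\tilde\xi$ and $\tilde\pi$. The same kernel is applied to both and the
marks can be erased, so $D(\tilde\xi\|\tilde\pi)=\D(\xi)$. For a marked
configuration $\omega$, let $\omega_p$ be the configuration on $\X$ of
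the points with mark less than $p$. For a bounded measurable function
$u(p,x,\cdot)$, define
\[
Z_u(\omega)=\sum_{(x,p)\in\omega}u(p,x,\omega_p)
-\int_0^1\!\int_\X\big(e^{u(p,x,\omega_p)}-1\big)\,\Lambda(\dd x)\,\dd p .
\]
Regard the mark as time. Then $e^{Z_u}$ is the density, with respect to
the law of $\tilde\pi$, of the pure birth process in which a point
appears in $\dd x$ at time $p$ at rate
$e^{u(p,x,\omega_p)}\Lambda(\dd x)$. The total rate is bounded, so this
process does not explode, and
\begin{equation}\label{eq:mart}
\E e^{Z_u(\tilde\pi)}=1 .
\end{equation}
The variable $Z_u(\tilde\xi)$ is integrable, and \eqref{eq:campbell}
gives
\[
\E Z_u(\tilde\xi)=\int_0^1\!\int_\X\Big[\E\,u(p,x,T_p\xi^{!x})
-\E\big(e^{u(p,x,T_p\xi)}-1\big)\Big]\Lambda(\dd x)\,\dd p .
\]
Apply \eqref{eq:var} to the two measures obtained by integrating the laws
of $T_p\xi^{!x}$ and of $T_p\xi$ against $\Lambda(\dd x)\,\dd p$, keeping
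$(p,x)$ as coordinates. By the chain rule, their relative entropy is the
right side of \eqref{eq:palmfinite}. So the right side of
\eqref{eq:palmfinite} equals $\sup_u\E Z_u(\tilde\xi)$. By \eqref{eq:dv}
and \eqref{eq:mart}, this supremum is at most $\D(\xi)$.

For the reverse inequality, let $G$ be a bounded measurable function of a
configuration $\eta$ on $\X$. Put
\[
G_p(\eta)=\log\E\,e^{G(\eta+\pi_{(1-p)\Lambda})},\qquad
u(p,x,\eta)=G_p(\eta+\delta_x)-G_p(\eta).
\]
The function $u$ is bounded. The process $t\mapsto\pi_{t\Lambda}$ adds
points at rate $\Lambda(\dd x)$, so
\[
\partial_pG_p(\eta)=-\int_\X\big(e^{u(p,x,\eta)}-1\big)\,\Lambda(\dd x).
\]
The marks are almost surely distinct. Hence $Z_u(\tilde\xi)$ is the sum
of the jumps and the continuous part of $p\mapsto G_p(\tilde\xi_p)$, and
\[
Z_u(\tilde\xi)=G_1(\xi)-G_0(\emptyset)=G(\xi)-\log\E\,e^{G(\pi_\Lambda)} .
\]
Take expectations and the supremum over $G$. By \eqref{eq:dv}, this gives
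$\sup_u\E Z_u(\tilde\xi)\ge\D(\xi)$.

\section{Proof of Lemma \ref{lem:additive}}\label{app:additive}

Fix measurable versions of $F$ and of the function $G$ for which
\begin{equation}\label{eq:cauchy}
F(X_1)+F(X_2)=G(X_1+X_2)\quad\text{almost surely}.
\end{equation}
Let $Q^x$ be the translate of $Q_p$ by $x$. By stationarity it has a
density $r_x$ with respect to $P_p$, jointly measurable in $x$ and the
configuration.

\emph{Step 1: the effect of adding a point is deterministic.} Let $N$ be
the set of pairs of configurations for which \eqref{eq:cauchy} fails. By
\eqref{eq:campbell},
\[
\rho\int\E\big[r_x(X_1)1_N(X_1+\delta_x,X_2)\big]\,\dd x
=\E\int1_N(X_1,X_2)\,X_1(\dd x)=0 .
\]
The same holds with the two processes interchanged. So for almost every
$x$, almost surely on $\{r_x(X_1)>0,\ r_x(X_2)>0\}$,
\[
F(X_1+\delta_x)+F(X_2)=G(X_1+X_2+\delta_x)=F(X_1)+F(X_2+\delta_x).
\]
Thus $F(\omega+\delta_x)-F(\omega)$ takes the same value at two
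independent samples from $Q^x$. It is therefore $Q^x$-almost surely equal
to a constant $a(x)$. The function $a$ can be taken measurable, because
$\arctan a(x)$ is the $Q^x$-mean of
$\arctan(F(\omega+\delta_x)-F(\omega))$. Applying \eqref{eq:campbell}
again, the set
\[
A_0=\{\omega:F(\omega)-F(\omega-\delta_x)=a(x)\text{ for all }x\in\omega\}
\]
has $P_p$-probability one.

\emph{Step 2: removing the points of a window.} If $P_p(A)=1$, then
\[
\E\int1_{A^c}(X-\delta_x)\,X(\dd x)=\rho\int Q^x(A^c)\,\dd x=0 .
\]
By induction, each of the sets
$A_{j+1}=\{\omega\in A_j:\omega-\delta_x\in A_j\text{ for all }x\in\omega\}$
has probability one. On their intersection we may remove the points of a
bounded set $W$ one at a time, which gives
\begin{equation}\label{eq:split}
F(X)=F(X|_{\R^d\setminus W})+\int_Wa\,\dd X\quad\text{almost surely}.
\end{equation}

\emph{Step 3: $a$ is square integrable.} Realize $X$ as $T_p\xi$.
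Condition on $\xi$ and on the thinning decisions outside $W$. The first
term on the right of \eqref{eq:split} is then fixed, and the second has
variance $p(1-p)\int_Wa^2\,\dd\xi$. Therefore
\[
p(1-p)\lambda\int_Wa(x)^2\,\dd x\le\E F^2 .
\]
Since $W$ is arbitrary and $0<p<1$, we obtain $a\in L^2(\R^d)$.

\emph{Step 4: the remainder is constant.} Let $a_L=a1_{W_L}$. By
\eqref{eq:sigma}, the statistics $\ell_{a_L}$ belong to $\mathcal L$ and
converge in $L^2(P_p)$ to some $\ell\in\mathcal L$. By \eqref{eq:split},
$F-\ell_{a_L}$ is almost surely a function of $X|_{\R^d\setminus W_M}$
whenever $L\ge M$. The same is then true of the limit $F-\ell$, for every
$M$. By the reverse martingale theorem, $F-\ell$ equals its conditional
expectation given the tail $\sigma$-field of $X$. That $\sigma$-field is
trivial and $F-\ell$ has mean zero, so $F=\ell$.

\section{Tail triviality}\label{app:tail}

Let $(\mathcal F_M)_{M\ge0}$ and $(\mathcal G_M)_{M\ge0}$ be decreasing
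sequences of $\sigma$-fields with trivial intersections, and suppose that
$\mathcal F_0$ and $\mathcal G_0$ are independent. For bounded $U$ and
$V$ measurable with respect to $\mathcal F_0$ and $\mathcal G_0$,
\[
\E[UV\mid\mathcal F_M\vee\mathcal G_M]
=\E[U\mid\mathcal F_M]\,\E[V\mid\mathcal G_M]\to\E U\,\E V .
\]
Such products span a dense subspace of
$L^2(\mathcal F_0\vee\mathcal G_0)$, so
$\bigcap_M(\mathcal F_M\vee\mathcal G_M)$ is trivial. This shows that the
superposition of two independent tail trivial processes is tail trivial.
For thinning, give each unit cube of the integer grid its own sequence of
independent coins, and apply them to the points of the cube in
lexicographic order. Let $\mathcal G_M$ be generated by the coins of the
cubes outside $W_M$. Its intersection over $M$ is trivial by Kolmogorov's
zero--one law, and the same argument applies.

For a Neyman--Scott process, the parents together with their finite
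clusters form a Poisson process. The restriction of $\xi$ to
$\R^d\setminus W_M$ is determined by the clusters that have a point
outside $W_M$. These sets of clusters decrease to the empty set as
$M\to\infty$. The restrictions of a Poisson process to disjoint sets are
independent, so Kolmogorov's zero--one law shows that $\xi$ is tail
trivial.

\end{document}
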